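\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\GD}{{\rm GD}}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\title{The largest gap between regeneration sites\\ of the random cluster droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We condition a subcritical planar random cluster model on having an open circuit around the origin that encloses area at least $n^2$. Hammond proved that the largest gap between the regeneration sites of this circuit is $O(\log n)$. We prove the sharp form of this theorem for every $q\ge1$ and every subcritical $p$. The largest gap is $(\kappa^{-1}+o(1))\log n$, where $\kappa$ is defined by a variational problem over directions. Its upper tail is $ne^{-(\kappa+o(1))u}$ from that threshold up to all $u=o(n)$. We also find its distribution function up to an error $o(1)$, and show that its fluctuations are exactly of order one.
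\end{abstract}

\section{Introduction}

When a planar spin system at low temperature is forced to contain two phases, the minority phase forms a single droplet. A subcritical random cluster circuit that is conditioned to enclose a large area is a model for the boundary of this droplet. Seen from far away the circuit is a Wulff curve. Seen from close by it is a chain of small irreducible pieces, joined at regeneration sites. Hammond \cite{H3} proved that no piece has more than logarithmic size, and his analysis of local roughness \cite{H1,H2} rests on this fact. In this paper we determine the size of the largest piece.

Fix $q\ge1$ and $0<p<p_c(q)=\sqrt q/(1+\sqrt q)$. The random cluster measure on a finite subgraph of $\Z^2$ gives a configuration weight $(p/(1-p))^{o}q^{k}$, where $o$ counts open edges and $k$ counts open clusters. We write $P$ for its unique infinite-volume limit. A \emph{circuit} is a closed self-avoiding lattice path, oriented counterclockwise. Let $\Gamma_0$ be the outermost open circuit that encloses the origin.

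\subsection{The Wulff shape and regeneration sites}

Let $\xi(x)=-\lim_k k^{-1}\log P(0\leftrightarrow\lfloor kx\rfloor)$ and $\mathbf K=\{t:\langle t,x\rangle\le\xi(x)\text{ for all }x\}$. The Wulff shape $\W$ is the dilate of $\mathbf K$ of unit area. The \emph{global distortion} of a circuit is
\[
\GD(\Gamma)=\min_{z\in\Z^2}d_H(\Gamma,z+n\partial\W),
\]
where $d_H$ is Hausdorff distance. The lexicographically first minimizer is the \emph{centre} of $\Gamma$. We write $\PP_n$ for $P$ conditioned on the event that $\Gamma_0$ encloses area at least $n^2$ and has centre $0$.

Let $e_\theta=(\cos\theta,\sin\theta)$ and $e_\theta^\perp=e_{\theta+\pi/2}$. Define $r(\theta)>0$ by $r(\theta)e_\theta\in\partial\W$, and let $\tau_\theta$ be the counterclockwise unit tangent at this point. Let $\C^\alpha_\theta$ be the closed cone of vectors whose angle with $e_\theta^\perp$ is at most $\pi/2-\alpha$.

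We fix two constants as in \cite{H3}. The first is any $q_0>0$ such that $\tau_\theta\in\C_\theta^{4q_0}$ for all $\theta$; thus $q_0\le\pi/8$. The second is a small $c_0\in(0,q_0/2)$. In particular, the chords of $\partial\W$ from $r(\theta)e_\theta$ that subtend an angle at most $2c_0$ lie in $\pm\C_\theta^{3q_0}$.

\begin{definition}
A vertex $v$ of a circuit $\Gamma$ with centre $0$ is a \emph{regeneration site} if every point of $\Gamma$ whose argument is within $c_0$ of $\arg v$ lies in $v\pm\C^{q_0}_{\arg v}$. A \emph{gap} is an arc between consecutive regeneration sites. Its \emph{size} is $n$ times the angle that it subtends at the origin. Let $\theta^{\rm MAX}_{\rm RG}$ be the largest angle of a sector free of regeneration sites, and let $M_n=n\,\theta^{\rm MAX}_{\rm RG}(\Gamma_0)$.
\end{definition}

\subsection{Statement of results}

The main result of \cite{H3}, its Theorem 1.1, states that
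\begin{equation}\label{ham}
\PP_n(M_n>u)\le e^{-cu}\qquad\text{for }C\log n\le u\le cn,
\end{equation}
with unspecified constants $c,C>0$. Our first theorem finds the best constant in both the exponent and the threshold. The number $\kappa=\kappa(p,q,q_0)$ is defined in (\ref{kappa}).

\begin{theorem}\label{thmtail}
We have $0<\kappa<\infty$. For every $\eps>0$ there is $\delta>0$ such that, for all large $n$,
\[
ne^{-(\kappa+\eps)u}\le\PP_n(M_n>u)\le ne^{-(\kappa-\eps)u}\qquad\text{for }\kappa^{-1}\log n\le u\le\delta n .
\]
\end{theorem}

Our second theorem gives the law of $M_n$. The nonincreasing function $\Lambda$, defined in (\ref{Lambda}), is the density of gaps of size greater than $u$ along a stationary interface, integrated over directions. It does not depend on $n$.

\begin{theorem}\label{thmlaw}
As $n\to\infty$,
\[
\sup_{u\ge0}\Big|\PP_n(M_n\le u)-\exp\{-n\Lambda(u)\}\Big|\to0 .
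\]
Moreover, $\Lambda(u)=e^{-(\kappa+o(1))u}$ as $u\to\infty$, and there are $c,C>0$ such that, for all large $u$ and all $x\ge0$,
\begin{equation}\label{ratio}
ce^{-Cx}\le\Lambda(u+x)/\Lambda(u)\le Ce^{-cx}.
\end{equation}
\end{theorem}

\begin{cor}
Let $b_n=\inf\{u:n\Lambda(u)\le1\}$. Then $b_n=(\kappa^{-1}+o(1))\log n$, and $M_n-b_n$ is tight under $\PP_n$. Every subsequential limit $M$ satisfies, for $x\ge0$,
\[
ce^{-Cx}\le\mathbb P(M>x)\le Ce^{-cx},\qquad \exp\{-Ce^{Cx}\}\le\mathbb P(M\le-x)\le\exp\{-ce^{cx}\}.
\]
\end{cor}
\begin{proof}
By (\ref{ratio}), $n\Lambda(b_n)$ is bounded away from $0$ and $\infty$. Now apply Theorem \ref{thmlaw} at $u=b_n\pm x$.
\end{proof}

\subsection{Related results and approaches}

To our knowledge, (\ref{ham}) is the best earlier estimate on $M_n$. Alexander \cite{A01} had excluded bottlenecks of more than logarithmic size. Hryniv and Ioffe \cite{HI} obtained a regeneration structure for area-constrained self-avoiding polygons, and D'Alimonte and Panis \cite{DP} studied roughness in a random walk model of the droplet. For a point-to-point connection, the regeneration structure is due to Campanino, Ioffe and Velenik \cite{CIV}; see \cite{DM} for a near-critical version.

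Several of our methods are borrowed. Resampling inside a sector, and gaining area by pulling the circuit apart, come from \cite{H1,H3}. The proof of (\ref{ratio}) adapts the pattern argument of Kesten \cite{Ke}, which van der Hofstad and Kager \cite{HK} used to study maximal clusters. The difficulty in our setting is that regeneration is not a local property, so that inserting a pattern may create regeneration sites far away. The renewal construction in Section \ref{secpois} follows Ott and Velenik \cite{OV}, who built on \cite{CFF}. The final Poisson approximation uses Chen's identity \cite{Ch}.

\subsection{Extensions}

We do not find the second-order term of $b_n$, which should depend on how the infimum in (\ref{kappa}) is approached. Nor do we decide whether $M_n-b_n$ converges along the whole sequence, since lattice effects may make $\Lambda$ oscillate. The variants of (\ref{ham}) in \cite{H3} for fixed area and for cluster regeneration sites are not treated here.

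\subsection{The structure of the paper}

Section \ref{sectools} reduces the problem to one about weighted self-avoiding paths. Section \ref{secrate} defines $\kappa$, and Section \ref{sectail} proves Theorem \ref{thmtail}. Section \ref{secratio} contains the pattern argument behind (\ref{ratio}). Section \ref{secpois} proves Theorem \ref{thmlaw}.

\section{Notation and tools}\label{sectools}

Constants $c,C>0$ may change from line to line and never depend on the direction $\theta$. We write $\asymp$ for equality up to such constants.

\subsection{Known results}

Besides (\ref{ham}), we use the following facts.
\begin{itemize}
\item[(K1)] $P$ has the symmetries of $\Z^2$ and bounded energy. It is positively associated, also after conditioning on the states of any set of edges \cite{G}. Whatever the configuration outside a ball of radius $R$, its centre is joined to its boundary with probability at most $Ce^{-cR}$, and the size of a cluster has an exponential tail \cite{BD,CIV,G}. If events $E,F$ depend on edge sets with vertex sets $V,V'$, then
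\[
\Big|\frac{P(E\cap F)}{P(E)P(F)}-1\Big|\le C\sum_{x\in V,\,y\in V'}e^{-c|x-y|}
\]
whenever the right side is less than one \cite{A98}.
\item[(K2)] $P(0\leftrightarrow x)\asymp|x|^{-1/2}e^{-\xi(x)}$. The norm $\xi$ is analytic away from $0$, and $\partial\mathbf K$ is analytic with positive curvature \cite[Theorems A and B]{CIV}.
\item[(K3)] For each $\alpha>0$ there are $R,c>0$ with the following property. Given $x\leftrightarrow y$, with probability at least $c$, every point $z$ of the cluster at distance more than $R$ from $\{x,y\}$ is such that $z-x$ and $y-z$ make angles at most $\alpha$ with $y-x$. See \cite{CIV} and \cite[Lemma 2.6]{H3}.
\item[(K4)] For each $\delta>0$, $\PP_n(\GD(\Gamma_0)>\delta n)\le e^{-c(\delta)n}$ for large $n$ \cite[Proposition 1]{H1}.
\item[(K5)] Let $L_0$ be the $\xi$-length of $\partial\W$. A simple polygon of unit area has $\xi$-length $L\ge L_0$, and lies within Hausdorff distance $C(L^2-L_0^2)^{1/2}$ of a translate of $\partial\W$ \cite[Chapter 2]{DKS}.
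\end{itemize}
Let $t_\theta$ be the point of $\partial\mathbf K$ in direction $e_\theta^\perp$. Since $\mathbf K$ is invariant under quarter turns, $t_\theta=\nabla\xi(\tau_\theta)$. By (K2),
\begin{equation}\label{convex}
\xi(x)-\langle t_\theta,x\rangle\asymp|x|\,\angle(x,\tau_\theta)^2,\qquad \xi(x)+\xi(y)-\xi(x+y)\ge c\big(|x|+|y|-|x+y|\big).
\end{equation}

\subsection{Sites, bridges and blocks}

Fix a direction $\theta$, which we often omit from the notation. Set
\[
X(z)=\langle z,e_\theta^\perp\rangle,\qquad f_\pm(z)=\pm\langle z,e_\theta\rangle\tan q_0-X(z),\qquad f=\max\{f_+,f_-\}.
\]
Then $\C:=\C^{q_0}=\{f\le0\}$, and $|f_+|+|f_-|=2X$ on $\C$. Let $e$ be a unit lattice vector that maximizes $X$. It lies in $\C^{\pi/4}$.

Paths are oriented and self-avoiding. A path $\gamma$ has $|\gamma|$ edges, displacement $D(\gamma)$, and \emph{advance} $X(D(\gamma))$. In sums over paths, the starting point is $0$ unless another is specified.

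\begin{definition}
A vertex $v$ of a path is an \emph{$\alpha$-site} if the part of the path after $v$ lies in $v+\C^\alpha$ and the part before $v$ lies in $v-\C^\alpha$. An \emph{$\alpha$-bridge} is a path whose two endpoints are $\alpha$-sites. We say \emph{site} and \emph{bridge} when $\alpha=q_0$, and \emph{weak site} and \emph{weak bridge} when $\alpha=q_0/2$. A \emph{barren} path is a weak bridge with no interior site. A \emph{block} is a bridge with no interior site.
\end{definition}

A concatenation of $\alpha$-bridges is an $\alpha$-bridge, and its junctions are $\alpha$-sites. A weak bridge of advance $\ell$ has diameter $\asymp\ell$. It has at most $C$ weak sites in each unit interval of $X$.

Suppose that $y$ precedes $z$ on a path and $f(z-y)>0$. Then no vertex from $y$ to $z$ inclusive is a site, and we say that the pair $(y,z)$ \emph{covers} these vertices. Every vertex that is not a site is covered by a pair of vertices to which it belongs.

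For each $h\ge0$ and each sign $\sigma$ there is a $(2q_0/3)$-bridge with at most $C(h+1)$ edges, advance at least $h$, and $f_\sigma(D)>h$. Indeed, take a staircase at angle $3q_0/4$ to $\sigma e_\theta$, with a bounded number of steps $e$ added at each end. We call such a path a \emph{ramp} of height $h$. Its endpoints cover all its vertices.

\subsection{The weight of a path}

A \emph{system} $\gamma$ is a set of edges of an oriented path or circuit. At a vertex that lies on two edges of $\gamma$, each other edge leaves $\gamma$ either to the left or to the right. A \emph{bypass} is an open path that joins two distinct such vertices, leaves both to the right, and otherwise avoids $\gamma$. Define
\[
w(\gamma)=P(\gamma\text{ is open and has no bypass}),\qquad \mu_\theta(\gamma)=w(\gamma)e^{\langle t_\theta,D(\gamma)\rangle}.
\]
The weight of a family is the sum of the weights of its members. By bounded energy, $w(\gamma)\ge c^{|\gamma|}$.

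Given a set $\gamma$ of edges and a vertex $z$, let $H_z$ be the event that no open path avoiding the edges of $\gamma$ joins $z$ to a vertex at distance more than $d(z,\gamma)/100$. On $H_z$, no edge at $z$ outside $\gamma$ belongs to the open cluster of $\gamma$.

\begin{lemma}\label{barrier}
For every vertex set $S$ and every decreasing event $N$ compatible with $\gamma$ being open,
\[
P\Big(\bigcap_{z\in S}H_z\,\Big|\,\gamma\text{ open},\,N\Big)\ge\exp\Big\{-C\sum_{z\in S}e^{-c\,d(z,\gamma)}\Big\}.
\]
\end{lemma}
\begin{proof}
By positive association we may drop $N$ and treat each $z$ separately. Use exponential decay when $d(z,\gamma)$ is large, and bounded energy otherwise.
\end{proof}

The \emph{interaction} of two systems is $\sum(1+|x-y|)^{-5}$, summed over vertices $x$ of the first and $y$ of the second.

\begin{lemma}\label{mult}
If a system $\gamma$ is the edge-disjoint union of $\gamma_1$ and $\gamma_2$, whose interaction is at most $I$, then $w(\gamma)\asymp w(\gamma_1)w(\gamma_2)$, with constants that depend only on $I$.
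\end{lemma}
\begin{proof}
Let $d_i(z)=d(z,\gamma_i)$ and $d=d_1+d_2$. For any $c>0$ we have $\sum_ze^{-cd(z)}\le CI$. Hence the same sum over $\{d\ge R\}$ is as small as we please if $R=R(I)$ is large. Let $F$ be the set of edges that touch $\{d<R\}$; its size is bounded. Let $S_i=\{d\ge R,\ d/6\le d_i\le d/4\}$.

Let $E_i$ be the following event: after $F\cap\gamma_i$ is opened and the rest of $F$ is closed, $\gamma_i$ is open and has no bypass, and $H_z$ holds for all $z\in S_i$. The last condition confines the cluster of $\gamma_i$ to $\{d_i<d/6\}\cup\{d<R\}$. So $E_i$ depends only on edges outside $F$ that lie in $\{d_i\le d/3\}$. By Lemma \ref{barrier} and bounded energy,
\[
w(\gamma_i)\asymp P(E_i),\qquad w(\gamma)\asymp P(E_1\cap E_2).
\]
If $d_1(z)\le d(z)/3$ and $d_2(z')\le d(z')/3$, then $|z-z'|\ge(d(z)+d(z'))/6$, because $d_1-d_2$ is $2$-Lipschitz. The mixing bound in (K1) therefore gives $P(E_1\cap E_2)\asymp P(E_1)P(E_2)$.
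\end{proof}

Two kinds of pairs contribute a bounded amount to an interaction. The first is pairs in opposite cones $v\pm\C^\alpha$, with $\alpha>0$ fixed. The second is pairs at distance at least $cL$, one of whose members lies in a set of diameter $CL$. Thus $w$ and $\mu$ are multiplicative up to constants whenever we cut at a weak site or at a regeneration site. We use this without further comment.

A \emph{cluster bridge} from $a$ to $b$ is a finite connected subgraph $\K$ of $\Z^2$ that contains $a$ and $b$ and lies in $(a+\C^{q_0/2})\cap(b-\C^{q_0/2})$. Its \emph{outer path} is its rightmost path from $a$ to $b$. Let $W(\K)$ be the probability that $\K$ is an open cluster.

\begin{lemma}\label{twopoint}
\begin{itemize}
\item[(i)] The weak bridges from $0$ to $x$ have $w$-weight at most $C|x|^{-1/2}e^{-\xi(x)}$. The weak bridges with at least $L$ edges have $w$-weight at most $Ce^{-cL}$.
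\item[(ii)] Let $\alpha\in\{q_0/2,q_0\}$, $x\in\C^{3\alpha/2}$ and $|x|\ge C$. The $\alpha$-bridges from $0$ to $x$ have $w$-weight at least $c|x|^{-1/2}e^{-\xi(x)}$.
\item[(iii)] The cluster bridges with outer path $\gamma$ have $W$-weight at most $w(\gamma)$, and at least $cw(\gamma)$ if $\gamma$ is a bridge.
\item[(iv)] $P(\Gamma_0=\Gamma)\asymp w(\Gamma)$ for every circuit $\Gamma$ that encloses $0$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), apply Lemma \ref{barrier} to the vertices within distance one of the lines $\{X=0\}$ and $\{X=X(x)\}$. With probability at least $cw(\gamma)$, the cluster of $0$ lies between these lines and $\gamma$ is its rightmost path to $x$. These events are disjoint for distinct $\gamma$ ending at $x$, so (K1) and (K2) give (i).

The upper bound in (iii) is clear. For the lower bound, apply Lemma \ref{barrier} to the vertices within distance one of the complement of $\C^{q_0/2}\cap(x-\C^{q_0/2})$.

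For (ii), apply (K3) with angle $\alpha/4$ to the points $Be$ and $x-Be$, where $B$ is a large constant. Open the segments $[0,Be]$ and $[x-Be,x]$, and close the other edges that touch them and are not in the cluster. By bounded energy and (K2), with probability at least $c|x|^{-1/2}e^{-\xi(x)}$ the cluster of $0$ contains $x$ and lies in $\C^\alpha\cap(x-\C^\alpha)$. Now use the upper bound in (iii).

In (iv), an outermost circuit has no bypass. Conversely, apply Lemma \ref{barrier} to the horizontal ray going right from a rightmost vertex of $\Gamma$. If all these events $H_z$ hold, any other open circuit around $\Gamma$ shares edges with $\Gamma$, and so contains a bypass.
\end{proof}

\section{The decay rate of barren paths}\label{secrate}

Let $\beta_\theta(j)$ be the $\mu_\theta$-weight of the barren paths with advance in $(j-1,j]$. Define
\begin{equation}\label{kappa}
\nu(\theta)=-\limsup_{j\to\infty}j^{-1}\log\beta_\theta(j),\qquad \kappa=\inf_\theta r(\theta)\nu(\theta).
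\end{equation}
The factor $r(\theta)$ appears because a gap of size $u$ in direction $\theta$ has advance close to $r(\theta)u$.

A gap of the circuit need not be barren, because the cones rotate as we move along it. We therefore need a slightly larger class of paths. Given $R,\eta,j$, call a weak bridge \emph{nearly barren} if its advance is at most $j$ and each interior site belongs to a pair of vertices $(y,z)$, with $y$ before $z$, of one of two types:
\begin{itemize}
\item[(a)] $|z-y|\ge R$ and $f(z-y)\ge-\eta|z-y|$;
\item[(b)] one of $y,z$ is an endpoint of the path, and $f(z-y)\ge-\eta j$.
\end{itemize}

\begin{prop}\label{proprate}
\begin{itemize}
\item[(i)] $0\le\nu(\theta)\le C$ and $\beta_\theta(j)\le Ce^{-\nu(\theta)j}$.
\item[(ii)] For each small $\eps>0$ there are an open interval $U$ and, for all large $u$, a family $\mathcal H_u$ of paths of diameter at most $Cu$ with the following property. For every $\theta\in U$, these paths are barren and have advance at least $(1+\eps)r(\theta)u$, and $\mu_\theta(\mathcal H_u)\ge e^{-(\kappa+C\eps)u}$.
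\item[(iii)] For each $\eps>0$ there are $R,\eta>0$ such that, for all large $j$, all $\theta$ and all $\ell\ge0$, the nearly barren paths with advance at least $\ell$ have $\mu_\theta$-weight at most $e^{\eps j-\nu(\theta)\ell}$.
\end{itemize}
\end{prop}

The proof uses ramps to remove unwanted sites. We first show how to pass from barren paths to blocks.

\begin{lemma}\label{extract}
Let $h\ge2$. Let $\mathcal F$ be a family of barren paths $\gamma$ with advance in $(\ell,\ell']$, such that $f(z)\le h$ and $f(D(\gamma)-z)\le h$ for all $z\in\gamma$. Then $\mu(\mathcal F)$ is at most $Ch^5$ times the $\mu$-weight of the blocks with advance in $(\ell,\ell'+Ch]$. The choice $h=C\ell'+2$ is always allowed.
\end{lemma}
\begin{proof}
Let $y$ be a lattice point nearest to $Ch\tau_\theta$, so that $f(y)\le-h$. The bridges from $0$ to $y$ have $\mu$-weight at least $ch^{-1/2}$. Attach one of them to each end of $\gamma$. The result is a bridge, and $\gamma$ lies between two of its consecutive sites. Cutting at these sites gives a block and two bridges of diameter at most $Ch$. Such bridges have total $\mu$-weight at most $Ch^2$.
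\end{proof}

\begin{proof}[Proof of Proposition \ref{proprate}]
Lemma \ref{twopoint}(i) gives $\nu\ge0$. Concatenations of ramps of height $0$ show that $\nu\le C$.

Concatenate $N$ barren paths with advance in $(j-1,j]$, putting a fixed ramp of height $0$ after each. The result is barren and has advance in $[N(j-1),N(j+C)]$. It arises in at most $C^N$ ways, because each junction in turn is a weak site in a known unit interval of $X$. These paths therefore have weight at least $(c\beta(j))^N$. Letting $N\to\infty$ proves (i).

For (ii), choose $\theta_0$ with $r(\theta_0)\nu(\theta_0)\le\kappa+\eps$. By Lemma \ref{extract}, there are arbitrarily large $j$ for which the blocks in direction $\theta_0$ with advance in $(j-1,j]$ have weight at least $e^{-(\nu(\theta_0)+\eps)j}$. Fix such a $j\ge1/\eps$. Let $\mathcal H_u$ consist of the concatenations, as above, of $\lceil(1+2\eps)r(\theta_0)u/(j-1)\rceil$ such blocks. Every vertex is covered by a pair whose difference lies in a fixed finite set, and covering is an open condition in $\theta$. So a small interval $U$ around $\theta_0$ has the required properties.

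For (iii), take a nearly barren path. Its pairs give intervals $[X(y),X(z)]$ that cover the $X$-values of its interior sites. Each pair contains a site, so $z-y\in\C$ and $|z-y|\asymp X(z-y)$. Pass to a minimal subcover. No point lies in three of its intervals, and at most two intervals have type (b). Hence there are at most $Cj/R+2$ intervals, and $\sum|f(z-y)|\le C\eta j$.

Divide the $X$-axis into windows of a large length $L$. In each window that contains interior sites, let $v_i$ and $v_i'$ be the first and last of them, and put $h_i=|f(v_i'-v_i)|\le L$. The functions $f_\pm$ are linear and nonpositive on $\C$. So the sum of $h_i$ over the windows contained in one interval $[X(y),X(z)]$ is at most $|f(z-y)|$. Every other window with interior sites contains an endpoint of an interval. Thus
\[
\sum_i(h_i+1)\le Cj\,(\eta+L/R+1/L).
\]

At each $v_i$, insert a ramp of height $h_i$ with the sign that attains $f(v_i'-v_i)$. The start of this ramp and $v_i'$ form a pair that covers the ramp and all sites of the window. The pairs that covered other vertices are unaffected, because no site lies between their members. So the new path is barren, with advance in $[\ell,Cj]$. The old path is recovered by naming at most $2j/L+2$ of the at most $Cj$ weak sites of the new one. By (i), the weight in question is at most
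\[
Cj\exp\big\{Cj(\eta+L/R+L^{-1}\log L)-\nu\ell\big\}.
\]
Choose $L$ large, and then $R$ large and $\eta$ small.
\end{proof}

\section{The tail of the largest gap}\label{sectail}

To prove Theorem \ref{thmtail}, we replace an arc that begins with a long gap by a typical arc with the same endpoints, and conversely. If the chord of the arc is nearly parallel to $\tau_\theta$, the relative cost of a gap $\gamma$ is close to $\mu_\theta(\gamma)$. We first control the area lost in such a replacement, and the directions of chords.

\subsection{Replacing an arc}

Fix a small $\delta_0>0$. Let $Z_n$ be the $w$-weight of the translation classes of circuits with area at least $n^2$ and $\GD\le\delta_0n$. Such a circuit encloses its centre, since otherwise its area would be at most $C\delta_0n^2$. If its centre is $0$, then (K4) and Lemma \ref{twopoint}(iv) give
\[
\PP_n(\Gamma_0=\Gamma)\asymp w(\Gamma)/Z_n .
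\]

Let $a,b$ be regeneration sites of such a circuit, with $\arg a<\arg b$ and both arguments within $c_0/2$ of $\theta$. The rays through $a$ and $b$ each meet $\Gamma$ only once. So the part of $\Gamma$ between them is an arc $\Gamma[a,b]$, which is a $(3q_0/4)$-bridge in direction $\theta$. Any weak bridge $\gamma$ from $a$ to $b$ lies in the same sector and may be substituted for this arc. The substitution multiplies $w(\Gamma)$ by a factor $\asymp w(\gamma)/w(\Gamma[a,b])$.

A gap of size $g$ has diameter $\asymp g$ and at most $Cg^2$ edges. Hence
\begin{equation}\label{length}
\text{if }M_n\le s,\text{ a sector of angle }\phi\ge s/n\text{ contains at most }Cn\phi s\text{ edges of }\Gamma .
\end{equation}

\begin{lemma}\label{area}
\begin{itemize}
\item[(i)] $Z_n\le(\log n)^Ce^{Cj}Z_{n+j}$ for $0\le j\le cn$. Consequently, for $0\le\Delta\le cn^2$, the classes with $\GD\le\delta_0n/2$ and area at least $n^2-\Delta$ have weight at most $(\log n)^Ce^{C\Delta/n}Z_n$.
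\item[(ii)] With $\PP_n$-probability tending to one, $\Gamma_0$ encloses area at least $n^2+n^{1/10}$.
\item[(iii)] With $\PP_n$-probability tending to one, $\GD(\Gamma_0)\le n^{4/5}$.
\end{itemize}
\end{lemma}
\begin{proof}
By (\ref{ham}) and (K4), we may restrict to circuits with $M_n\le s:=\log^2n$ and $\GD\le\delta n$, where $\delta$ is much smaller than $\delta_0$.

Choose regeneration sites $a,b$ whose arguments are within $q_0/10$ of $-q_0/2$ and of $\pi/2$ respectively. There are at least $cn^2/s^2$ choices. Translate the arc from $a$ to $b$ by $(J,0)$, where $1\le J\le\delta n$, and reconnect it by two horizontal segments. Since $(1,0)\in\C^{q_0/4}_{\arg a}$ and $(-1,0)\in\C^{q_0/4}_{\arg b}$, the result is a circuit, and its weight is at least $c^Jw(\Gamma)$. The area grows by $J(b_2-a_2)\ge cJn$. By (\ref{length}), each output class has at most $(Cns)^2$ preimages. Taking $J=Cj$ proves the first claim in (i). For the second, apply the first with $n-j$ in place of $n$ and $j=\lceil\Delta/n\rceil$.

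For (ii), take $J=1$ and use only inputs with area below $n^2+n^{1/10}$. Given the output and $b$, the height $a_2$ is known to within $n^{1/10}$. At regeneration sites with argument within $q_0/4$ of $-q_0/2$, the horizontal direction lies outside the double cone by an angle at least $q_0/4$. So height grows linearly along this part of the circuit. The centres of different preimages differ by at most $C\delta n$, and therefore there are at most $Cn^{1/5}$ possibilities for $a$. The inputs thus have probability at most $Cns\cdot n^{1/5}s^2/n^2=o(1)$.

Part (iii) is the skeleton argument of \cite{DKS}. Draw $k=\lceil\sqrt n\rceil$ equally spaced rays. Take lattice points nearest to their intersections with $(n+C\sqrt n)\partial\W$, and join these points by weak bridges. Lemma \ref{twopoint}(ii) gives $Z_n\ge\exp\{-L_0n-C\sqrt n\log n\}$.

Conversely, the first regeneration sites after the $k$ rays form a simple polygon. It lies within $C\sqrt n$ of the circuit and has area at least $n^2-Cn^{3/2}$. There are at most $n^{Ck}$ such polygons, and one of $\xi$-length $L$ carries weight at most $C^ke^{-L}$. So $L\le L_0n+C\sqrt n\log n$ with probability tending to one. By (K5), we then have $\GD\le Cn^{3/4}\log n$.
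\end{proof}

Let $\G(s,\delta)$ be the event that $\GD(\Gamma_0)\le\delta n$, that $M_n\le s$, and that
\begin{equation}\label{direction}
\angle(b-a,\tau_{\arg a})\le C\big((s/|b-a|)^{1/3}+\sqrt\delta\big)
\end{equation}
for all regeneration sites $a,b$ such that $b$ follows $a$ and $s\le|b-a|\le\sqrt\delta\,n$.

\begin{lemma}\label{flat}
If $\delta\le c$ and $C\log n\le s\le\delta n$, then $\PP_n(\G(s,\delta)^c)\le\PP_n(\GD>\delta n)+2e^{-cs}$.
\end{lemma}
\begin{proof}
By (\ref{ham}), we may assume that $\GD\le\delta n$ and $M_n\le s$. Fix lattice points $a,b$ with $m=|b-a|\in[s,C\sqrt\delta\,n]$, and an integer $h$ with
\begin{equation}\label{hm}
C_1\big(m^2/n+m^{2/3}s^{1/3}\big)\le h\le Cm .
\end{equation}
Suppose that $a,b$ are regeneration sites and that the greatest distance of $\Gamma[a,b]$ from its chord lies in $[h,h+1)$. Then some regeneration site on this arc is at distance at least $h/2$ from the chord. By (\ref{convex}), such arcs have weight at most $n^Ce^{-\xi(b-a)-ch^2/m}$.

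Replace the arc by a concatenation of $\lceil m/h\rceil$ weak bridges, whose junctions are nearest to equally spaced points of the chord. These replacements have weight at least $n^{-C\lceil m/h\rceil}e^{-\xi(b-a)}$, and they lose area at most $Cmh$. By Lemma \ref{area}(i), the event supposed above has probability at most
\[
\exp\big\{C\lceil m/h\rceil\log n+Cmh/n-ch^2/m\big\}.
\]
If $C_1$ is large, (\ref{hm}) makes this at most $n^{-10}e^{-s}$.

Sum over $a,b,h$. Except with probability $e^{-s}$, every such arc lies within $C(m^2/n+m^{2/3}s^{1/3})$ of its chord. Given $a,b$, choose regeneration sites $b=b_0,b_1,\dots$ with $|b_i-a|\asymp2^im$, up to the scale $\sqrt\delta\,n$. Consecutive chords $b_i-a$ make an angle at most $C(2^im/n+(s/2^im)^{1/3})$. The last chord is within $C\sqrt\delta$ of $\tau_{\arg a}$, because $\GD\le\delta n$. Summing over $i$ gives (\ref{direction}).
\end{proof}

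\subsection{The upper bound}

\begin{prop}\label{propupper}
For each $\eps>0$ there is $\delta'>0$ such that, for large $n$ and $\eps\log n\le u\le\delta'n$,
\[
\PP_n(M_n>u)\le ne^{-(\kappa-\eps)u}.
\]
Suppose also that $u=O(\log n)$, and that $E$ is a set of angles whose $n^{-1/20}$-neighbourhood has measure $\phi$. Then the probability that a gap of size greater than $u$ starts at an angle in $E$ is at most $\phi\,ne^{-(\kappa-\eps)u}+o(1)$.
\end{prop}
\begin{proof}
Let $s=Au$, with $A$ so large that Lemma \ref{flat} applies and $2e^{-cs}\le e^{-\kappa u}$. Let $j=\lceil Cs\rceil$ bound the diameter of a gap of size at most $s$. Let $\eps'$ be much smaller than $\eps/A$, and take $R,\eta$ from Proposition \ref{proprate}(iii) for $\eps'$. Below, $B$ is large, then $\delta$ is small, and finally $\delta'$ is small. By (K4) and Lemma \ref{flat}, it suffices to work on $\G(s,\delta)$.

\step{The weight of the possible gaps.}
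For each $\theta_0$, choose $\eta_0$ much smaller than $\eta$ and $\eps'$, and put $\theta^\pm=\theta_0\pm\eta_0$. We take $\eta_0$ so small that a lattice vector shorter than $R$ which lies in $\C_{\theta^\pm}$ also lies in $\C_\theta$ for all $\theta$ between $\theta_0$ and $\theta^\pm$ inclusive. Finitely many of the intervals $(\theta_0-\eta_0/2,\theta_0+\eta_0/2)$ cover the circle. Fix one, and let $\Gamma[a,a']$ be a gap of size greater than $u$ that starts in it.

This gap is a $(q_0-\eta_0)$-bridge in direction $\theta_0$, and the argument increases along its $(q_0-\eta_0)$-sites. Cut it at the first such site with argument greater than $\theta_0$, or at $a'$ if there is none. Call the two pieces $\gamma^-$ and $\gamma^+$. We claim that $\gamma^\pm$ is nearly barren in direction $\theta^\pm$.

The two cases are alike. Let $v$ be an interior site of $\gamma^-$ in direction $\theta^-$. It is a $(q_0-\eta_0)$-site of the gap, so $\arg v\in[\theta^-,\theta_0]$. It is not a regeneration site. Hence there is a vertex $z$ of $\Gamma$, say after $v$, with $z-v\notin\C_{\arg v}$. By the choice of $c_0$ and the bound on $\GD$, we have $|z-v|\le C\delta n$.

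If $z\in\gamma^-$, then $z-v\in\C_{\theta^-}\setminus\C_{\arg v}$, so $(v,z)$ is a pair of type (a). Otherwise let $v^*$ be the last vertex of $\gamma^-$. Then $z-v^*$ lies within $C(\eta_0+\delta)j$ of $\C_{\arg v}$. This is clear if $z$ is in the gap. If $z$ is beyond $a'$, we also use $z-a'\in\C_{\arg a'}$ and $|\arg a'-\arg v|\le Cj/n$. It follows that $v^*-v$ lies within $C(\eta_0+\delta)j$ of the complement of $\C_{\arg v}$. So $(v,v^*)$ is a pair of type (b), and the claim is proved.

The advances of the two pieces sum to at least $r(\theta_0)u-C(\eta_0+\delta)j$, and $\nu(\theta^\pm)\ge\kappa/r(\theta^\pm)$. So the family $\mathcal N$ of all possible such gaps satisfies
\[
\mu_{\theta_0}(\mathcal N)\le e^{-\kappa u+C\eps'j}.
\]

\step{Removing the gap.}
Let $m=Bs$, and choose a regeneration site $b$ after $a'$ such that $y=b-a$ has $|y|\asymp m$. By (\ref{direction}), $|\nabla\xi(y)-t_{\theta_0}|\le\eps'$. By convexity of $\xi$, the possible arcs $\Gamma[a,b]$ have weight at most
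\[
C\sum_{\gamma\in\mathcal N}w(\gamma)e^{-\xi(y-D(\gamma))}\le Ce^{-\xi(y)}\sum_{\gamma\in\mathcal N}w(\gamma)e^{\langle\nabla\xi(y),D(\gamma)\rangle}\le e^{-\xi(y)-\kappa u+C\eps'j}.
\]
Replace the arc by an arbitrary weak bridge. These have weight at least $cm^{-1/2}e^{-\xi(y)}$, and the area lost is at most $Cm^2$. Given the output class, there are at most $Cnm^4$ choices for $(a,b)$, by (\ref{length}). By Lemma \ref{area}(i), the probability in question is at most
\[
n\,m^C\exp\{Cm^2/n-\kappa u+C\eps'j\}\le ne^{-(\kappa-\eps/2)u}.
\]

For the second assertion, we may assume that $\GD\le n^{4/5}$. The centres of the preimages of one output then differ by at most $Cn^{4/5}$. So (\ref{length}) leaves at most $C\phi\,nm^4$ choices for $(a,b)$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thmtail}]
Fix $\eps>0$, and take $U$ and $\mathcal H_u$ from Proposition \ref{proprate}(ii). Let $c\log n\le u\le\delta'n$, $s=Au$ and $m=Bs$. As before, $A$ and $B$ are large, then $\delta$ is small, and then $\delta'$ is small. Put $n'=n+\lceil Cm^2/n\rceil$. We first prove the lower bound under the assumption
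\begin{equation}\label{half}
\PP_{n'}(M_{n'}\le u)\ge1/2 .
\end{equation}

Take a circuit that satisfies $\G(s,\delta)$ for $n'$ and has $M_{n'}\le u$. These circuits have weight at least $cZ_{n'}$. Choose a regeneration site $a$ with argument in the middle third of $U$; there are at least $c(U)n/s$ choices. Let $b$ be a later regeneration site such that $y=b-a$ has $|y|\asymp m$. Replace $\Gamma[a,b]$ by a member of $\mathcal H_u$ followed by a weak bridge. By (\ref{direction}) and Lemma \ref{twopoint}(ii), these replacements have weight at least $m^{-C}e^{-\xi(y)-(\kappa+C\eps)u}$.

The output has area at least $n^2$, and its centre lies within $C\delta n$ of the origin. The inserted member of $\mathcal H_u$ is barren in every direction of $U$. So none of its interior vertices is a regeneration site, and the output has $M_n>u$.

For the same reason, an input contains no member of $\mathcal H_u$ at angles in the middle half of $U$. Hence, once one preimage of an output is fixed, every other preimage has its replaced arc within $Cm$ of the first. There are thus at most $Cm^4$ choices for $(a,b)$. For each, the removed arcs have weight at most $Ce^{-\xi(y)}$. By Lemma \ref{area}(i),
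\[
\PP_n(M_n>u)\ge n\,m^{-C}e^{-(\kappa+C\eps)u}\,Z_{n'}/Z_n\ge ne^{-(\kappa+C'\eps)u}.
\]

By (\ref{ham}), assumption (\ref{half}) holds for $u=\log^2n$. Comparing the last bound with (\ref{ham}) shows that $\kappa>0$. Proposition \ref{propupper} gives the upper bound of the theorem, and it also gives (\ref{half}) for all $u\ge(1+\eps)\kappa^{-1}\log n$. The remaining values of $u$ are covered by monotonicity in $u$.
\end{proof}

From now on we may use that $\inf_\theta\nu(\theta)>0$.

\section{Lengthening a block has a definite cost}\label{secratio}

Let $a_\theta(\ell)$ be the $\mu_\theta$-weight of the blocks with advance greater than $\ell$, and let
\[
\Lambda_0(u)=\int_0^{2\pi}a_\theta\big(r(\theta)u\big)\,d\theta .
\]

\begin{prop}\label{propratio}
We have $\Lambda_0(u)=e^{-(\kappa+o(1))u}$, and $\Lambda_0$ satisfies (\ref{ratio}).
\end{prop}

The main point is the upper bound in (\ref{ratio}). We cut a block along a line $\{X=s\}$, pull the two sides apart, and reconnect them by a slab of parallel strands. Such slabs can be inserted at many places without creating sites. If typical blocks contained few slabs, inserting many would produce longer barren paths of too great a weight. So typical blocks contain many slabs, and removing one shortens the block and gains a large factor.

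\begin{proof}
Proposition \ref{proprate}(i) gives $\Lambda_0(u)\le Ce^{-\kappa u}$. Part (ii) and Lemma \ref{extract} give the matching lower bound on the exponential scale. Appending a ramp of height $x$ to a block and applying Lemma \ref{extract} shows that $a_\theta(\ell+x)\ge ce^{-Cx}a_\theta(\ell)$. This is the lower bound in (\ref{ratio}).

For the upper bound, we find constants $k,c>0$ such that, for all $\theta$ and all large $\ell$,
\begin{equation}\label{goal}
a_\theta(\ell)\le\tfrac14a_\theta(\ell-2k)+Ce^{-(\nu(\theta)+c)\ell}.
\end{equation}
After integration over $\theta$, the last term is $o(\Lambda_0(u))$. Hence $\Lambda_0(u)\le\frac12\Lambda_0(u-2k/\min r)$ for large $u$, which suffices.

By Proposition \ref{proprate}(i) and Lemma \ref{twopoint}(i), we need only consider blocks with advance in $(\ell,2\ell]$ and at most $C\ell$ edges. Call this family $\mathcal B$. A \emph{level} is a real number $s$ that is not a value of $X$ on $\Z^2$. It is \emph{$N$-thin} for a path if, for all $d\ge1$, at most $Nd$ vertices have $|X-s|\le d$. By the Hardy--Littlewood maximal inequality, we may fix $N$ so that, for each block in $\mathcal B$, the levels that are not $N$-thin have measure at most $\ell/10$. In what follows, constants depend on $k$ only if they are written $C_k$.

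\step{Inserting strands.}
Let $s$ be an $N$-thin level away from the ends of a weak bridge. Call an edge \emph{left} if it lies in $\{X<s\}$, and \emph{right} otherwise. Let $a_1,a_2,\dots$ be the vertices that lie on both a left and a right edge. There are at most $N$ of them. They satisfy $s-X(e)<X(a_i)<s$, so they lie in distinct lattice rows parallel to $e$.

Let $v$ be a lattice vector with $X(v)>0$ that lies within bounded distance of a ray at an angle in $[3q_0/4,q_0]$ to $\pm e_\theta$. This ray makes an angle between $\pi/8$ and $3\pi/4$ with $e$. Number the $a_i$ by their rows, starting from the side to which $v$ points. The $i$th \emph{strand} starts at $a_i$. It takes $iB$ steps $e$, then follows a fixed staircase along $v$ whose first and last steps are perpendicular to $e$, and then takes $(N+1-i)B$ steps $e$.

Let $B$ be a large constant. Then the strands are disjoint: in any row that two of them share, the one with smaller index lies entirely at smaller values of $X$. Each strand is a weak bridge, and it is a bridge if $v\in\C$. All strands have the same displacement $x$. Translate the right edges by $x$ and add the strands. This produces a self-avoiding path. We note that
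\begin{equation}\label{persist}
\text{if the strands are $\alpha$-bridges, every $\alpha$-site of the old path gives one of the new path.}
\end{equation}
Indeed, for an $\alpha$-site with $X<s$, the earlier part of the path is unchanged, and each later point is an old later point, or the site itself, plus an element of $\C^\alpha$. The case $X>s$ is symmetric.

\step{Slabs.}
For a sign $\sigma$, a \emph{slab} of sign $\sigma$ consists of the strands made by two consecutive insertions. The second insertion uses a vector $v\in\C$ with $X(v)=k+O(1)$ and $f_\sigma(v)=O(1)$. The first uses a vector of bounded length along the ray at angle $3q_0/4$ to $\sigma e_\theta$. We choose this length so that the total displacement $x_\sigma$ satisfies
\[
f_\sigma(x_\sigma)\ge300,\qquad k\le X(x_\sigma)\le2k .
\]
For a slab $S$, put $\mu(S)=w(S)e^{\langle t_\theta,x_\sigma\rangle}$. Then $1/\mu(S)\le C_k$.

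We say that a path \emph{contains} the slab $S$ at level $s$ if it contains these strands, and each of its other edges either lies in $\{X<s\}$ or has an endpoint in $\{X>s+X(x_\sigma)\}$. The slab is \emph{$N'$-thin} if both of these levels are $N'$-thin. For $\gamma\in\mathcal B$, let
\[
J(\gamma)=\sum_S1/\mu(S),
\]
summed over the $N'$-thin slabs of $\gamma$ at $X$-distance at least $\ell/10$ from its ends. Here $N'$ is a large constant that depends only on $N$. Call $\gamma$ \emph{rich} if $J(\gamma)\ge e^{\nu k/2}\ell$, and \emph{poor} otherwise.

\step{The weight of the rich blocks.}
Take $\gamma\in\mathcal B$ and a slab $S$ counted in $J(\gamma)$. Undo the second of the two insertions, and call the result $\gamma^-$. Its advance exceeds $\ell-2k$. By (\ref{persist}), it has no interior site. Only points at distance at least $\ell/10-1$ from an endpoint have moved relative to that endpoint, and they have moved by $O(k)$. So for large $\ell$ the path $\gamma^-$ is barren, and it satisfies the hypothesis of Lemma \ref{extract} with $h=Ck$.

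The interaction across an $N'$-thin level is at most $CN'$. So Lemma \ref{mult} gives $\mu(\gamma)/\mu(S)\le C\mu(\gamma^-)$. Each $\gamma^-$ comes from at most $C\ell$ pairs $(\gamma,S)$. Therefore
\[
\sum_{\gamma\in\mathcal B}\mu(\gamma)J(\gamma)\le C\ell k^5a_\theta(\ell-2k).
\]
If $k$ is large, the rich blocks thus have weight at most $\frac14a_\theta(\ell-2k)$.

\step{Inserting many slabs without creating a site.}
Fix $\gamma\in\mathcal B$. Call an interior vertex a \emph{break point} if all earlier vertices have smaller $X$ and all later ones have larger $X$. A \emph{steep pair} of sign $\sigma$ is a pair of vertices $(y,z)$ with $X(y)\le X(z)$ and $f_\sigma(z-y)>0$. Its interval is $[X(y),X(z)]$. Each break point belongs to a steep pair.

Choose a family of steep pairs whose intervals cover the $X$-values of all break points. Take one of least total length and, subject to that, of least cardinality. No point then lies in three intervals.

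We claim that two pairs whose intervals have overlapping interiors have the same sign. We may write $X(y)<X(y')<X(z)<X(z')$. By minimality, neither $(y,y')$ nor $(z,z')$ is steep, so $y'-y$ and $z'-z$ lie in $\C$. If the signs are $\sigma$ and $\sigma'$, it follows that $f_\sigma(z-y')>0$ and $f_{\sigma'}(z-y')>0$. Since $f_++f_-=-2X$, this forces $\sigma=\sigma'$.

Call an interval of the family \emph{long} if its length is at least $100$. There are at most $\ell/25$ long intervals. Consider the $N$-thin levels $s\in[\ell/4,3\ell/4]$ such that $[s-1,s]$ contains no endpoint of a long interval. They have measure at least $\ell/4$. Select at least $\ell/(32k)$ of them, at mutual distances at least $4k$. Give each selected level the sign of the long intervals that contain it, or the sign $+$ if there are none.

Insert slabs of these signs at any subset of the selected levels, and call the result $\gamma^+$. By (\ref{persist}), it is a weak bridge. We claim that it is barren. The endpoints of a strand cover all its vertices, since $\pm x_\sigma\notin\C$. So an interior site $v^+$ of $\gamma^+$ would be the image of a vertex $v$ of $\gamma$.

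Suppose first that $|X(v)-s|\le102$ for a level $s$ that is used. Relative to $v^+$, one end of the first strand at this level lies at $a_1-v$. The other end lies at $a_1-v+x_\sigma$ if $v$ stays to the left of the slab, and at $a_1-v-x_\sigma$ otherwise. The first end lies in $\pm\C$, so $|f_\sigma(a_1-v)|\le206$. Since $f_\sigma(x_\sigma)\ge300$, the other end does not lie in $\pm\C$. This is a contradiction.

Otherwise $v$ is a break point of $\gamma$, and $X(v)$ lies in the interval of a chosen pair $(y,z)$, of sign $\sigma$ say. If this interval is not long, the insertions leave $z-y$ unchanged. If it is long, they add to $z-y$ a nonnegative multiple of $x_\sigma$. In both cases the images satisfy $f_\sigma(z^+-y^+)>0$ and $X(y^+)\le X(v^+)\le X(z^+)$. This is impossible at a site, and the claim follows.

\step{The weight of the poor blocks.}
For each poor block $\gamma$, insert slabs at $m$ of the selected levels in all possible ways. Here $m=\lfloor\eps_k\ell\rfloor$, and $\eps_k\le1/(100k)$ is small. There are at least $(c\ell/k)^m/m!$ ways. Applying Lemma \ref{mult} at both faces of each slab gives
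\[
\mu(\gamma)\le C^m\mu(\gamma^+)\prod_S1/\mu(S).
\]

Fix an output $\gamma^+$. Let $\Sigma$ be the set of its slabs that are used by at least one poor preimage. A preimage is determined by an $m$-element subset of $\Sigma$. Each slab in $\Sigma$ is $C$-thin in $\gamma^+$. This is because insertions only move old vertices away from its faces, up to an error of one, and strands add at most $C$ vertices per unit of $X$.

Now fix one poor preimage $\gamma$. At most $C_km$ slabs of $\Sigma$ lie within $X$-distance $4k$ of the $m$ slabs inserted into $\gamma$. Every other slab of $\Sigma$ is also a slab of $\gamma$, at distance at least $\ell/4-2km\ge\ell/10$ from its ends. On passing from $\gamma^+$ to $\gamma$, distances in $X$ from such a slab shrink by a factor at most three. So it is $N'$-thin in $\gamma$, if $N'$ was chosen large. Hence, for $\eps_k$ small,
\[
\sum_{S\in\Sigma}1/\mu(S)\le J(\gamma)+C_km\le2e^{\nu k/2}\ell .
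\]

The outputs are barren and have advance greater than $\ell+km$. By Proposition \ref{proprate}(i),
\[
\frac{(c\ell/k)^m}{m!}\,\mu(\text{poor blocks})\le\frac{(Ce^{\nu k/2}\ell)^m}{m!}\,Ce^{-\nu(\ell+km)} .
\]
So the poor blocks have weight at most $C(Cke^{-\nu k/2})^me^{-\nu\ell}$. For large $k$ this is at most $Ce^{-m-\nu\ell}$, which proves (\ref{goal}).
\end{proof}

\section{The Poisson law of long gaps}\label{secpois}

We divide the plane into sectors in which the circuit has polylogarithmic length. Given the cluster of $\Gamma_0$ outside one sector, the cluster inside is close to a chain of independent pieces. This determines the conditional probability of a long gap in the sector up to a factor $1+o(1)$. Resampling may move the centre of the circuit. We make this harmless by giving the circuit a random translation that is much larger than the movement.

\subsection{Independent pieces}

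We first show that many sites of a path are also cone points of its cluster. Let $C_2$ be so large that, for $h\ge1$, every point within $h$ of $\C^{3q_0/4}$ and of norm at least $C_2h/4$ lies in $\C^{q_0/2}$.

\begin{lemma}\label{marker}
Condition on a path or circuit $\gamma$ being open, and on any further decreasing event. Let $v_1,\dots,v_k$ be vertices of $\gamma$ at mutual distances greater than $C_2h$. Suppose that, within distance $C_2h$ of $v_i$, $\gamma$ lies in $v_i\pm\C^{3q_0/4}$. Then the following hold, except with probability $C|\gamma|e^{-ch}+Ce^{-ck}$. The cluster of $\gamma$ lies within $h$ of $\gamma$. For at least $ck$ indices $i$, its part within $C_2h/4$ of $v_i$ lies in $v_i\pm\C^{q_0/2}$.
\end{lemma}
\begin{proof}
Both conclusions are decreasing events, so we may drop the further conditioning. The first follows from (K1). For the second, apply Lemma \ref{barrier} with all edges outside the ball of radius $C_2h/2$ about $v_i$ added to $\gamma$. Let $S$ consist of the vertices within $C_2h/4+1$ of $v_i$ and within one of the complement of $v_i\pm\C^{q_0/2}$. Then $\bigcap_SH_z$ has probability at least $c$, whatever the configuration outside the ball. These balls are disjoint.
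\end{proof}

For vertex sets $V,V'$, let $\Phi(V|V')$ be the probability that all edges touching $V$ are closed, given that all edges touching $V'$ are closed. Put $\Phi(V)=\Phi(V|\emptyset)$. A connected graph $\K=(V,E)$ has
\begin{equation}\label{Wform}
W(\K)=q^{1-|V|}\big(p/(1-p)\big)^{|E|}\,\Phi(V).
\end{equation}
If $V'\subseteq V''$, then
\begin{equation}\label{Phi}
1\le\frac{\Phi(V|V'')}{\Phi(V|V')}\le\exp\Big\{C\sum_{x\in V,\ y\in V''\setminus V'}e^{-c|x-y|}\Big\}.
\end{equation}
To see this, close the edges touching $V$ one at a time. At each stage the two conditional laws are ordered, and both are dominated by $P$. The usual monotone coupling makes them agree away from the open cluster of $V''\setminus V'$ in the larger configuration. So (\ref{Phi}) follows from exponential decay and bounded energy.

\begin{lemma}\label{renewal}
Fix $\theta$. There are translation-invariant weights $\omega\ge0$ on cluster bridges such that
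\[
W(\K)=\Phi(\{0\})\sum\prod_i\omega(\K_i),
\]
where the sum is over all ways of writing $\K$ as a concatenation of cluster bridges $\K_i$. For $|\theta'-\theta|\le c$, the measure $\mathsf p_{\theta'}=\omega\,e^{\langle t_{\theta'},D\rangle}$ is a probability measure. Its mean displacement is parallel to $\tau_{\theta'}$, and $\mathsf p_{\theta'}(|D|>j)\le C\exp\{-cj^{1/4}\}$.
\end{lemma}
\begin{proof}
Cut $\K$ at all vertices $v$ with $\K\subseteq v\pm\C^{q_0/2}$, and let $V_1,\dots,V_N$ be the vertex sets of the parts. For $0\le l<i$, let $g_i(l)=\Phi(V_i|V')$, where $V'$ consists of the first vertex of $V_i$ and the $l$ preceding parts. Then $\Phi(V)=\Phi(\{0\})\prod_ig_i(i-1)$. By (\ref{Phi}), $g_i$ is nondecreasing and $g_i(l)/g_i(i-1)\ge\exp\{-Ce^{-cl}\}$.

Let $L_i$ be independent random variables with distribution functions $g_i(\cdot)/g_i(i-1)$. Call the junction after part $i_0$ a \emph{cut} if $L_i<i-i_0$ for all $i>i_0$. By (\ref{Wform}), the joint weight of $\K$ and $(L_i)$ factorizes at the cuts. So the stated identity holds with
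\[
\omega(\K)=W(\K)\,\mathbb P(\text{no cut})/\Phi(\{0\}).
\]
Except with probability $CNe^{-c\sqrt N}$, all $L_i$ are less than $\sqrt N$. Junctions spaced $\sqrt N$ apart satisfy the cut condition for the next $\sqrt N$ indices independently, each with probability at least $c$. Hence $\mathbb P(\text{no cut})\le Ce^{-c\sqrt N}$.

Next, cut a weak bridge at its sites and apply Proposition \ref{proprate}(i). Since $\nu\ge c$, this gives
\begin{equation}\label{nostretch}
\sum w(\gamma)e^{\langle t_{\theta'},D(\gamma)\rangle}\le Cj^4e^{-ch},
\end{equation}
where the sum is over weak bridges of advance at most $j$ that have a site-free stretch of advance $h$. Take $h=\sqrt j$, and consider cluster bridges with advance in $(j-1,j]$. If the outer path has no such stretch, Lemma \ref{marker} gives $N\ge c\sqrt j$, except with conditional probability $Ce^{-c\sqrt j}$. The tail bound follows.

Let $\hat\omega(t)=\sum\omega\,e^{\langle t,D\rangle}$. Then $\sum_{N\ge1}\hat\omega(t)^N=\Phi(\{0\})^{-1}\sum We^{\langle t,D\rangle}$. By Lemma \ref{twopoint}, this is infinite at $t_{\theta'}$ and finite at $(1-\eps)t_{\theta'}$ for $0<\eps<1$. So $\hat\omega(t_{\theta'})=1$, by Fatou's lemma. Finally, let $\mathsf G(x)$ be the probability that the walk with step law $\mathsf p_{\theta'}$ visits $x$. By Lemma \ref{twopoint},
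\begin{equation}\label{green}
\mathsf G(x)\le C|x|^{-1/2}e^{\langle t_{\theta'},x\rangle-\xi(x)},\quad\text{with a matching lower bound for large }x\in\C^{2q_0}.
\end{equation}
By (\ref{convex}) and the Borel--Cantelli lemma, the walk has asymptotic direction $\tau_{\theta'}$.
\end{proof}

Concatenate a two-sided sequence of independent pieces with law $\mathsf p_\theta$. The sites of its outer path cut that path into blocks. Let $\rho_\theta(\ell)$ be the expected number of blocks of advance greater than $\ell$ whose first edge lies in a given piece, divided by the mean advance of a piece. We define
\begin{equation}\label{Lambda}
\Lambda(u)=\int_0^{2\pi}r(\theta)\,\rho_\theta\big(r(\theta)u\big)\,d\theta .
\end{equation}

\subsection{A long gap in one sector}

From now on $s=\log^8n$ and $m=s^{20}$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. A vertex $v$ of a path or circuit is a \emph{local site} if all its edges within distance $s^5$ of $v$ lie in $v\pm\C$.

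\begin{lemma}\label{local}
We have $\rho_\theta(\ell)\asymp a_\theta(\ell)$. Moreover, let $|y|\asymp m$ and $\angle(y,\tau_\theta)\le C(s/m)^{1/3}$. Let $\mathbf Q$ be the law on cluster bridges from $0$ to $y$ that is proportional to $W\cdot F$. Here $F\asymp1$ and, up to a factor $1+o(1)$, $F$ depends only on the part of the cluster within distance $s$ of $\{0,y\}$. Let $I$ be obtained from $[0,X(y)]$ by deleting a length $\asymp m^{3/4}$ at each end. Let $N$ count the arcs of the outer path that join consecutive local sites, lie in $\{X\in I\}$, and have advance greater than $\ell$. Then, uniformly for $\ell\ge c\log n$,
\[
\mathbf Q(N\ge1)=(1+o(1))X(y)\rho_\theta(\ell)+\text{a negligible term}.
\]
\end{lemma}
\begin{proof}
Choose $\theta'$ with $\tau_{\theta'}$ parallel to $y$. Then $|\theta'-\theta|s^6\to0$. Suppose first that $F=1$. The cluster is then a sequence of independent $\mathsf p_{\theta'}$-pieces conditioned to visit $y$. This event has probability $\asymp m^{-1/2}$.

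By Lemma \ref{renewal}, standard tail bounds for sums, and (\ref{nostretch}), the following hold outside an event of negligible probability:
\begin{itemize}
\item every piece has diameter at most $s$;
\item any two points at distance at least $s^5-1$ differ by a vector in $\pm\C^{2q_0}$, so that local sites are sites;
\item there is no site-free stretch of advance $s$.
\end{itemize}
The same statements hold around a given piece of the two-sided sequence. Up to negligible errors, then, both $N$ and $\rho_\theta(\ell)$ are computed by counting certain strings of $O(s^5)$ consecutive pieces. Each string has displacement $D=O(s^6)$.

\step{The first moment.}
Condition on the first and last $\lceil Cs\rceil$ pieces. These contain the part of the cluster within $s$ of $\{0,y\}$. The rest is a walk conditioned on a total displacement $y'=y+O(s^2)$. A given string starts at the point $z$ of this walk with probability
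\[
\mathsf p_{\theta'}(\text{string})\,\mathsf G(z)\,\mathsf G(y'-z-D)/\mathsf G(y').
\]
The local renewal theorem \cite{St} states that
\[
\mathsf G(x)=X(x)^{-1/2}\Big(\varphi\big(d(x)X(x)^{-1/2}\big)+o(1)\Big)\qquad\text{as }X(x)\to\infty,
\]
where $d(x)$ is the distance of $x$ from $\R\tau_{\theta'}$ and $\varphi$ is a Gaussian function. The error is uniform in our setting. Indeed, the moments of the steps are uniformly bounded, and by (\ref{green}) some bounded set of steps that generates $\Z^2$ has probabilities bounded below.

Since $s^6=o(m^{3/8})$, omitting $D$ changes $\mathsf G(y'-z-D)$ by $o(X(y'-z)^{-1/2})$. The sum of $\mathsf G$ over a unit interval of $X$ is bounded. So omitting $D$ changes the sum over $z$ by $o(m)\,\mathsf p_{\theta'}(\text{string})$. What remains is $\mathsf p_{\theta'}(\text{string})$ times the expected number of junctions in $I$. By the law of large numbers, this number is $(1+o(1))X(y)$ divided by the mean advance of a piece. Finally, replacing $\theta'$ by $\theta$ costs a factor $1+o(1)$. Thus
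\begin{equation}\label{first}
\mathbf Q[N]=(1+o(1))X(y)\rho_\theta(\ell)+\text{a negligible term}
\end{equation}
for every $\ell\ge0$. The estimate is uniform in the end pieces on which we conditioned, so it also holds for general $F$.

\step{Comparison with blocks, and the second moment.}
We may also estimate $\mathbf Q[N]$ by cutting the outer path at the ends of a block. By Lemma \ref{twopoint}(i)--(iii) and (\ref{convex}), a given block $\gamma$ of advance at most $s$ occurs in $I$ an expected number $\asymp m\mu_\theta(\gamma)$ of times. So $\mathbf Q[N]\asymp m\,a_\theta(\ell)$, up to a negligible term. Comparing with (\ref{first}) and letting $n\to\infty$ with $\ell$ fixed gives $\rho_\theta(\ell)\asymp a_\theta(\ell)$.

Cutting at two blocks gives $\mathbf Q[N(N-1)]\le m^Ca_\theta(\ell)^2$, up to a negligible term. If $\ell\ge c\log n$, then $m^Ca_\theta(\ell)\to0$. The lemma now follows from $N-N(N-1)\le1_{\{N\ge1\}}\le N$.
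\end{proof}

\subsection{Proof of Theorem \ref{thmlaw}}

By Lemma \ref{local}, $\Lambda\asymp\Lambda_0$. So Proposition \ref{propratio} gives the stated properties of $\Lambda$. By (\ref{ratio}), monotonicity in $u$, and passing to subsequences, it suffices to treat $u=u_n$ with $n\Lambda(u)\to\lambda\in(0,\infty)$. Then $\kappa u=(1+o(1))\log n$. We must show that $\PP_n(M_n\le u)\to e^{-\lambda}$.

\step{Exceptional directions.}
Let $E$ be the set of $\theta$ for which some $x\in\Z^2$ with $0<|x|\le m^2$ satisfies one of two conditions:
\begin{itemize}
\item $x$ is within angle $n^{-1/20}$ of the boundary of $\C_\theta^{q_0}$ or of $\C_\theta^{q_0/2}$;
\item $|\langle x,e_\theta^\perp\rangle-r(\theta)u|\le n^{-1/20}$.
\end{itemize}
The $2n^{-1/20}$-neighbourhood of $E$ has measure at most $n^{-c}$. This is clear for the first condition. For the second, note that $\cos$, $\sin$ and $r$ are analytic, and linearly independent because $r$ has period $\pi$. By compactness, a function of unit norm in their span has at each point a derivative of bounded order that is bounded away from zero. Its modulus is therefore less than $\eps$ only on a set of measure $C\eps^c$.

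By Proposition \ref{propupper}, with probability $1-o(1)$ no gap of size greater than $u$ starts within $n^{-1/20}$ of $E$. These directions also contribute only $O(n^{1-c}e^{-\kappa u})=o(1)$ to $n\Lambda(u)$.

\step{Sectors and the good event.}
Let $\zeta$ be an independent uniform lattice point of $[-n^{9/10},n^{9/10}]^2$. Let $\Gamma$ and $\K$ be the translates by $\zeta$ of $\Gamma_0$ and of its open cluster. Write $\mathbb P$ for their law. Put
\[
k=\lfloor n/m\rfloor,\qquad\theta_i=2\pi i/k,\qquad m_i=2\pi n\,r(\theta_i)/k .
\]
We use only indices with $\theta_i\notin E$. For index $i$, we work in direction $\theta_i$, inside the wedge of half-angle $c_0/2$ about $e_{\theta_i}$. Within $Cn^{9/10}$ of $n\partial\W$, the sector between $\theta_i$ and $\theta_{i+1}$ is $\{0\le X\le m_i+o(1)\}$.

A vertex $v$ of $\K$ is a \emph{marker} if the part of $\K$ in the wedge lies in $v\pm\C^{q_0/2}$. Let $a_i$ and $b_i$ be the first and last markers in $\{0\le X\le m_i\}$. The \emph{outer part} $\K^i$ is $\K$ with the cluster bridge from $a_i$ to $b_i$ removed and these two vertices kept.

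Let $\G$ be the event that all of the following hold:
\begin{itemize}
\item $\G(s,n^{-1/5})$ occurs, and the area enclosed is at least $n^2+n^{1/10}$;
\item $\|\zeta\|_\infty\le n^{9/10}-n^{5/6}$;
\item $\K$ lies within $s$ of $\Gamma$, and $X(a_i)\le s^3$ and $X(b_i)\ge m_i-s^3$ for all $i$.
\end{itemize}
By Lemmas \ref{area}, \ref{flat} and \ref{marker}, the last with $h=s$, we have $\mathbb P(\G)\to1$.

Let $A_i$ be the event that some arc of $\Gamma$ between consecutive local sites lies in $\{m^{3/4}\le X\le m_i-m^{3/4}\}$ and has advance greater than $r(\theta_i)u$. Let $T=\sum_i1_{A_i}$.

On $\G$, the local sites in sector $i$ are exactly the translated regeneration sites. Indeed, points farther than $s^5$ lie inside the cones, by (\ref{direction}) and the bound on $\GD$. For closer points, the two directions differ by $O(n^{-1/10})$, which has no effect because $\theta_i\notin E$. For the same reason, a gap there has size greater than $u$ exactly when its advance exceeds $r(\theta_i)u$. Also, since $\zeta$ is independent of $\Gamma_0$, a chosen largest gap comes within $2m^{3/4}$ of one of the $k$ rays with probability $o(1)$. Therefore
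\begin{equation}\label{MT}
\PP_n(M_n\le u)=\mathbb P(T=0)+o(1).
\end{equation}

\step{The conditional law in a sector.}
Let $\G_i\supseteq\G$ be the event that $\K^i$ takes a value that is possible on $\G$. Fix such a value, with vertex set $V$, and complete it by any cluster bridge $\K'$ from $a_i$ to $b_i$. The completion has the same outer part. Compared with a completion in $\G$, its area changes by at most $Cm^2$ and its centre moves by at most $Cn^{4/5}$. So it satisfies the area constraint, and its centre is a possible value of $\zeta$.

Given that the completion is an open cluster, the other edges are dominated by $P$. So another open circuit surrounds it with probability $o(1)$. By (\ref{Wform}), the conditional law of $\K'$ given $\K^i$ is therefore proportional to
\[
(1+o(1))\,W(\K')\,\Phi\big(V\,\big|\,V(\K')\big)/\Phi(V).
\]
By (\ref{Phi}), the factor multiplying $W(\K')$ satisfies the hypothesis on $F$ in Lemma \ref{local}. By (\ref{direction}), $y=b_i-a_i$ satisfies the hypothesis on $y$. Hence, on $\G_i$ and up to a negligible term,
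\begin{equation}\label{pi}
\mathbb P(A_i\mid\K^i)=(1+o(1))p_i,\qquad p_i=m_i\,\rho_{\theta_i}\big(r(\theta_i)u\big)\le n^{-c}.
\end{equation}

Since $\theta_i\notin E$, replacing $\theta_i$ by any $\theta\in[\theta_i,\theta_{i+1}]$ changes neither the cluster bridges from $0$ to $y$, nor the local sites, nor the condition on the advance. It moves the ends of $I$ by $o(1)$. Applying Lemma \ref{local} in both directions shows that $\rho_\theta(r(\theta)u)=(1+o(1))\rho_{\theta_i}(r(\theta_i)u)$, up to a negligible term. Thus $\sum_ip_i=n\Lambda(u)+o(1)\to\lambda$.

\step{Conclusion.}
On $\G_i$, the variable $T_i=T-1_{A_i}$ is a function of $\K^i$. For each fixed $j\ge0$, (\ref{pi}) and $\mathbb P(\G)\to1$ give
\begin{align*}
(j+1)\mathbb P(T=j+1)&=\sum_i\mathbb P(A_i\cap\G_i,\ T_i=j)+o(1)\\
&=\sum_ip_i\,\mathbb P(\G_i,\ T_i=j)+o(1)=\lambda\,\mathbb P(T=j)+o(1).
\end{align*}
Also $\mathbb E[T1_{\G}]\le\lambda+o(1)$, so $T$ is tight. Hence $T$ converges in law to a Poisson variable of mean $\lambda$. By (\ref{MT}), $\PP_n(M_n\le u)\to e^{-\lambda}$. \qed

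\end{document}
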